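\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\newcommand{\nz}{\smallsetminus\{0\}}

\title[The Euclidean zero-one law by counting gaps]
{The zero-one law for uniform approximation in Euclidean norm:
a proof by counting gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the zero-one law of Kleinbock and Rao
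for the set of $\alpha\in\R$ such that
$\big(\frac{q\alpha-p}{\psi(t)}\big)^2+\big(\frac qt\big)^2<\frac2{\sqrt3}$
has a nonzero integer solution for every large $t$. The original proof
rests on Maucourant's shrinking target theorem for geodesic flows. We
replace it by the fact that the bounded gaps of a compact subset of $\R$
have finite total length. The only other inputs are Dirichlet's theorem,
the fundamental domain of the modular group, and the convergence half of
the Borel--Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Write $\langle x\rangle$ for the distance from $x\in\R$ to $\Z$. By
Dirichlet's theorem \cite[Chapter I, Theorem I]{Ca},
\begin{equation}\label{dirichlet}
\forall\,\alpha\in\R\quad\forall\,t>1\quad\exists\,q\in\N:\qquad
q<t\quad\text{and}\quad\langle q\alpha\rangle\le 1/t .
\end{equation}
The basic problem of {\sl uniform} approximation is to decide how far the
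bound $1/t$ can be lowered if a solution is still required for every large
$t$. Given a positive function $\psi$, let $D_\infty(\psi)$ consist of
those $\alpha$ for which the system $q<t$,
$\langle q\alpha\rangle<\psi(t)$ has a solution $q\in\N$ for all large
$t$. This set is Lebesgue null when $\psi(t)=c/t$ with $c<1$; see
\cite{DS}. The quantity that matters is therefore
\[
\e(t):=1-t\psi(t).
\]
Under suitable monotonicity assumptions, Kleinbock and Wadleigh \cite{KW}
showed by means of continued fractions that $D_\infty(\psi)$ is null or
conull according as $\sum_k\frac{\e(k)}k\log\frac1{\e(k)}$ diverges or
converges.

The system above bounds the supremum norm of the vector
$\big(\frac{q\alpha-p}{\psi(t)},\frac qt\big)$. Other norms were studied
by Andersen and Duke \cite{AD} and by Kleinbock and Rao \cite{KR}. For the
Euclidean norm one is led to the inequality
\begin{equation}\label{main-ineq}
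\left(\frac{q\alpha-p}{\psi(t)}\right)^2+\left(\frac qt\right)^2
<\frac2{\sqrt3},
\end{equation}
and to the set $D_2(\psi)$ of those $\alpha\in\R$ for which it has a
solution\footnote{If $t\ge2$ and $\psi(t)<1/t$, then no nonzero solution
has $q=0$, so one may equally require $q\in\N$.} $(p,q)\in\Z^2\nz$ for all
large real $t$. Our purpose is to give a simple proof of the main theorem
of \cite{KR}.

\begin{thm}[cf.\ \cite{KR}, Theorem 1.6]\label{main}
Let $t_0\ge1$, and let $\psi:[t_0,\infty)\to(0,\infty)$ be a continuous
function such that $t\psi(t)$ is non-decreasing and less than $1$.
Consider the series
\begin{equation}\label{series}
\sum_k\left(\frac1k-\psi(k)\right)=\sum_k\frac{\e(k)}k .
\end{equation}
\begin{itemize}
\item[\rm(a)] If it converges, then $\R\smallsetminus D_2(\psi)$ has
Lebesgue measure zero.
\item[\rm(b)] If it diverges, then $D_2(\psi)$ has Lebesgue measure zero.
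\end{itemize}
\end{thm}

In \cite{KR} the function $\psi$ is also required to be non-increasing. We
will not need this assumption.

\smallskip

The proof in \cite{KR} converts the question into a shrinking target
problem on the space of lattices and appeals to Maucourant's dynamical
Borel--Cantelli lemma \cite{Ma}. The targets surround an orbifold point,
so the problem must first be lifted to a finite cover. The outcome
concerns Haar measure, and a further perturbation argument is needed to
bring it down to a closed horocycle. We know of no other published proof.
Related zero-one laws have since been obtained for matrices in the
supremum norm \cite{KSY,SY} and for complex numbers \cite{PRYZ}; there the
divergence case rests on effective equidistribution and correlation
estimates.

Our proof of (a) is a direct covering argument. The substantial part is
(b), and the idea is the following. If $D_2(\psi)$ is not null, then some
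compact set $K$ of positive measure avoids every open interval on which
\eqref{main-ineq} is insoluble for some large $t$. Dirichlet's theorem
places such an interval, of length $\gg\e(C\sqrt n)/n$, within $O(1/n)$ of
half of the points of $K$. A single gap of $K$ can be that close only to a
part of $K$ of measure $O(1/n)$. With the right choice of constants, $K$
therefore has at least $n$ gaps of length $\gg\e(C\sqrt n)/n$. The bounded
gaps have finite total length, and so \eqref{series} converges. The
argument uses no ergodic theory, no overlap or second moment estimate, and
no step from positive to full measure.

\smallskip

Several ingredients come from earlier work. The passage to the upper
half-plane is that of \cite[\S4]{KR}, and Lemmas \ref{outer} and
\ref{inner} are versions of the description of the targets given there; we
prove them from scratch. Treating geodesic excursions by means of
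intervals on the boundary goes back to Patterson \cite{Pa} and Sullivan
\cite{Su}. Discarding small denominators in Dirichlet's theorem, as in
Lemma \ref{near}, is the standard way to show that the rationals form a
regular or ubiquitous system in the sense of \cite{BS,BDV}.

The closest relatives of our counting step, Lemma \ref{gaps}, are the
divergence theorems for such systems \cite{Be,BDV} and an argument of
Kurzweil \cite{Ku}, developed by Boshernitzan and Chaika
\cite[Theorem 1]{BC}. Their proofs select well separated points on a
sequence of scales, control the overlaps between different scales, and
conclude with a density argument. Counting gaps makes these three steps
unnecessary, since distinct gaps are disjoint. The study of a compact set
through the lengths of its gaps is classical \cite{BT}, but we have not
seen it used in this way.

\smallskip

In \S\ref{reduction} we rewrite \eqref{main-ineq} in terms of the modular
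group. Part (a) of the theorem is proved in \S\ref{convergence}, and part
(b) in \S\ref{divergence}.

\section{Reduction to the upper half-plane}\label{reduction}

Fix $\psi$ as in Theorem \ref{main}. The function $\e$ is non-increasing
and takes values in $(0,1)$. By the integral test and the substitution
$t=Cx^\theta$, for any $C,\theta>0$ we have
\begin{equation}\label{test}
\sum_n\frac{\e(Cn^\theta)}n<\infty
\iff\int_{t_0}^\infty\frac{\e(t)}t\,dt<\infty
\iff\text{\eqref{series} converges}.
\end{equation}
Define the {\sl target} at time $t$ by
\[
E(t):=\{\alpha\in\R:\text{\eqref{main-ineq} has no solution in }\Z^2\nz\}.
\]
Thus $\alpha\notin D_2(\psi)$ exactly when $\alpha\in E(t)$ for
arbitrarily large $t$. The sets $E(t)$ and $D_2(\psi)$ are invariant under
integer translations. We also put
\begin{equation}\label{y}
y(t):=\frac{\psi(t)}t=\frac{1-\e(t)}{t^2}.
\end{equation}

The group $\Gamma=\SL_2(\Z)$ acts on the upper half-plane $\Hyp$ by
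M\"obius transformations. If $\gamma\in\Gamma$ has bottom row $(c,d)$,
then
\begin{equation}\label{mobius}
\im\gamma z=\frac{\im z}{|cz+d|^2},\qquad
\gamma z-\gamma z'=\frac{z-z'}{(cz+d)(cz'+d)}.
\end{equation}
Every orbit meets the set
\[
\cF:=\{\tau\in\Hyp:|\re\tau|\le\tfrac12,\ |\tau|\ge1\};
\]
see \cite[Chapter VII, Theorem 1]{Se}. The lowest points of $\cF$ are its
two {\sl corners}, $\rho:=-\frac12+i\frac{\sqrt3}2$ and $\rho+1$. For
$\tau\in\cF$ and $(c,d)\in\Z^2\nz$, expanding the square gives
\begin{equation}\label{lower}
|c\tau+d|^2\ge c^2-|cd|+d^2\ge\tfrac34\max(|c|,|d|)^2 .
\end{equation}

Consider the $\Gamma$-invariant function
\[
h(z):=\max_{\gamma\in\Gamma}\im\gamma z
=\max_{(p,q)\in\Z^2\nz}\frac{\im z}{|qz-p|^2};
\]
the two maxima agree because the second one is attained at a coprime pair.
The middle term of \eqref{lower} is a positive integer, so
$h(\tau)=\im\tau$ for $\tau\in\cF$. In particular, $h=\sqrt3/2$ on the
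orbit $\Gamma\rho$.

\begin{prop}\label{dictionary}
A real number $\alpha$ lies in $E(t)$ if and only if
\[
\big(1-\e(t)\big)\,h\big(\alpha+iy(t)\big)\le\sqrt3/2 .
\]
\end{prop}

\begin{proof}
Put $z=\alpha+iy(t)$. After multiplication by
$\psi(t)^2=(1-\e(t))\,y(t)$, inequality \eqref{main-ineq} reads
$|qz-p|^2<\frac2{\sqrt3}(1-\e(t))\im z$.
\end{proof}

\section{Covering the targets by intervals}\label{convergence}

We first show that the points of $E(t)$ are close to real parts of points
of $\Gamma\rho$. For $\gamma\in\Gamma$ with bottom row $(c,d)$, write
$k(\gamma):=\max(|c|,|d|)$.

\begin{lem}\label{outer}
Suppose that $\e(t)\le1/8$ and $\alpha\in E(t)$. Then there are
$\gamma\in\Gamma$ and a corner $\rho'$ of $\cF$ such that, with
$k=k(\gamma)$,
\[
|\alpha-\re\gamma\rho'|\le7\e(t)/k^2\qquad\text{and}\qquad
k/2\le t\le2k .
\]
\end{lem}

\begin{proof}
Put $\e=\e(t)$ and write $\alpha+iy(t)=\gamma\tau$ with $\gamma\in\Gamma$
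and $\tau=u+iv\in\cF$. Proposition \ref{dictionary} gives
$(1-\e)v\le\frac{\sqrt3}2\le v$. Hence $v<1$ and
$0\le v-\frac{\sqrt3}2\le\e$. Since $u^2+v^2\ge1$, we also have
\[
0\le\tfrac12-|u|\le2\big(\tfrac14-u^2\big)\le2\big(v^2-\tfrac34\big)
\le4\e .
\]
So $|\tau-\rho'|\le5\e$ for one of the corners $\rho'$. By \eqref{mobius}
and \eqref{lower},
\[
|\alpha-\re\gamma\rho'|\le|\gamma\tau-\gamma\rho'|
\le\frac{5\e}{3k^2/4}\le\frac{7\e}{k^2}.
\]
Next, \eqref{y} and \eqref{mobius} give
$t^2=\frac{1-\e}v\cdot|c\tau+d|^2$. The first factor lies between
$\frac78$ and $\frac2{\sqrt3}$. The second lies between $\frac34k^2$ and
$\frac{13}4k^2$, by \eqref{lower} and the bounds $|\tau|^2\le\frac54$,
$|u|\le\frac12$. Therefore $k^2/4\le t^2\le4k^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The bottom row of $\gamma$ determines $\gamma z$ up to an integer
translation, and there are $8k$ integer pairs with $\max(|c|,|d|)=k$. So
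the numbers $\re\gamma\rho'$, where $k(\gamma)=k$ and $\rho'$ is a corner,
represent at most $16k$ points of $\R/\Z$. For $k\ge2t_0$ let
$A_k\subset\R/\Z$ be the union of the closed intervals of radius
$7\e(k/2)/k^2$ around these points. The measure of $A_k$ is
$O\big(\e(k/2)/k\big)$, which is summable by \eqref{test}. By the
Borel--Cantelli lemma, almost every point lies in only finitely many
$A_k$.

On the other hand, the convergence of \eqref{series} forces $\e(t)\to0$.
If $\alpha\notin D_2(\psi)$, then Lemma \ref{outer} applies for
arbitrarily large $t$. Each time it yields $k\ge t/2$ with
$\e(t)\le\e(k/2)$, and so $\alpha\bmod1$ lies in infinitely many $A_k$.
\end{proof}

\section{From Dirichlet's theorem to the gaps of a compact set}
\label{divergence}

By a {\sl gap} of a compact set $K\subset\R$ we mean a connected component
of $\R\smallsetminus K$. The following observation takes the place of
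Maucourant's theorem.

\begin{lem}\label{gaps}
Let $K\subset\R$ be compact, let $\eta>0$, and let $(\ell_n)_{n\ge n_0}$
be positive numbers, where $n_0\ge1$. Suppose that for each $n\ge n_0$
there is a subset of $K$ of measure at least $2\eta$, every point of which
is within distance $\eta/n$ of some gap of length at least $\ell_n$. Then
$\sum_n\ell_n<\infty$.
\end{lem}

\begin{proof}
The points of $K$ within distance $\eta/n$ of a given gap lie in at most
two intervals of length $\eta/n$, one at each end of the gap. Hence there
are at least $n$ gaps of length at least $\ell_n$. We can therefore choose
pairwise distinct gaps $G_{n_0},G_{n_0+1},\dots$, one after another, so
that $G_n$ has length at least $\ell_n$. They are disjoint, and all but at
most two of them are contained in $[\min K,\max K]$.
\end{proof}

To apply this we need intervals inside the targets, and we need most real
numbers to be close to one of them. These are provided by the next two
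lemmas.

\begin{lem}\label{inner}
If $w\in\Gamma\rho$ and $\im w=y(t)$, then $E(t)$ contains the interval of
length $\e(t)y(t)$ centered at $\re w$.
\end{lem}

\begin{proof}
Put $\e=\e(t)$ and $y=y(t)$. Take $\alpha$ in this interval and let
$z=\alpha+iy$, so that $|z-w|\le\e y/2$. For all $p,q\in\Z$ we have
$|q|y\le|qw-p|$, and therefore
\[
|qz-p|\ge|qw-p|-|q|\,\e y/2\ge(1-\e/2)\,|qw-p| .
\]
As $(1-\e/2)^2\ge1-\e$, this gives $(1-\e)h(z)\le h(w)=\sqrt3/2$. By
Proposition \ref{dictionary}, $\alpha\in E(t)$.
\end{proof}

\begin{lem}\label{near}
Let $0<\eta<1$ and $Q\ge2$. For every $\alpha\in[0,1]$ outside a set of
measure at most $2\eta$ there is $w\in\Gamma\rho$ with
\[
|\alpha-w|<\frac3{(\eta Q)^2}\qquad\text{and}\qquad
\im w>\frac1{(2Q)^2}.
\]
\end{lem}

\begin{proof}
For each $q\in\N$ the set $\{\alpha\in[0,1]:\langle q\alpha\rangle\le1/Q\}$
has measure $2/Q$. Discard these sets for all $q\le\eta Q$; their total
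measure is at most $2\eta$. For any remaining $\alpha$, Dirichlet's
theorem \eqref{dirichlet} gives, after cancelling a common factor, coprime
integers $p,q$ with
\[
|q\alpha-p|\le1/Q,\qquad\eta Q<q<Q .
\]
Choose
$\gamma=\left[\begin{smallmatrix}p&b\\q&d\end{smallmatrix}\right]\in\Gamma$
with $0\le d<q$, and put $w=\gamma\rho$. The number
$|q\rho+d|^2=q^2-qd+d^2$ lies between $\frac34q^2$ and $q^2$. Hence
$\im w\ge\frac{\sqrt3}{2q^2}>\frac1{(2Q)^2}$, and
\[
|\alpha-w|\le\Big|\alpha-\frac pq\Big|+\Big|\frac pq-w\Big|
\le\frac1{qQ}+\frac1{q\,|q\rho+d|}<\frac3{q^2}<\frac3{(\eta Q)^2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
We suppose that $D_2(\psi)$ is not null and show that \eqref{series}
converges. The set $D_2(\psi)\cap[0,1]$ is covered by the compact sets
\[
K_T:=[0,1]\smallsetminus\bigcup_{t\ge T}\operatorname{int}E(t),
\qquad T\in\N,\ T\ge t_0 .
\]
By periodicity it is not null, so one of these sets, say $K=K_T$, has
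positive measure. Denote this measure by $4\eta$.

Let $n$ be any integer with $n>\eta/y(T)$, and put $Q=\sqrt{3n/\eta^3}$.
Then $Q\ge2$ and $3/(\eta Q)^2=\eta/n$. By Lemma \ref{near}, for every
$\alpha$ in a subset of $K$ of measure at least $2\eta$ there is
$w\in\Gamma\rho$ with
\[
(2Q)^{-2}<\im w\le|\alpha-w|<\eta/n<y(T).
\]
The function $y$ is continuous and tends to $0$, so $\im w=y(t)$ for some
$t>T$. Moreover $t<2Q$, because $y(t)<t^{-2}$. By Lemma \ref{inner}, the
open interval centered at $\re w$ of length
\[
\e(t)y(t)\ge\frac{\e(2Q)}{(2Q)^2}=:\ell_n
\]
is disjoint from $K$. The gap containing it has length at least $\ell_n$,
and it is within distance $|\alpha-\re w|<\eta/n$ of $\alpha$.

Lemma \ref{gaps} now gives $\sum_n\ell_n<\infty$. Since
$\ell_n=\e(C\sqrt n)/(C^2n)$ with $C=\sqrt{12/\eta^3}$, it follows from
\eqref{test} that \eqref{series} converges.
\end{proof}

\begin{rem}
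The same count proves the divergence half of Khintchine's theorem. Let
$\phi$ be positive and non-increasing, and suppose that the compact set
\[
K=\{\alpha\in[0,1]:\langle q\alpha\rangle\ge\phi(q)
\text{ for all integers }q\ge T\}
\]
has measure $4\eta>0$. Take $n$ large and $Q=\sqrt{3n/\eta^3}$. The
fraction $p/q$ in the proof of Lemma \ref{near} is within $\eta/n$ of
$\alpha$, and it lies in a gap of $K$ of length at least
$\ell_n=\phi(Q)/Q$. Lemma \ref{gaps} gives $\sum_n\ell_n<\infty$, which by
the integral test is equivalent to $\sum_k\phi(k)<\infty$.
\end{rem}

\end{document}
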